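\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}
\newcommand{\vac}{\mathrm{vac}}
\title{Superposition of arbitrarily many plane waves for a model
associated with solutions of tetrahedron equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The creation operators of solv-int/9702004 are defined only on the vacuum,
where they produce one plane wave. We construct an exact eigenstate of the
same $2+1$-dimensional transfer matrix for any number $k$ of such waves, with
independent spectral parameters. Its amplitudes are given by explicit
Pfaffians. They reduce to the symmetrized product of the waves when the
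particles lie in well separated rows. The creation operators thereby extend to
commuting operators on a bosonic Fock space. The $k$-wave state is also
obtained from the vacuum by $k$ kagome transfer matrices with one explicit
boundary vector.
\end{abstract}

\section*{Introduction}

We take up the problem posed in Korepanov's paper~\cite{II}: to construct
multi-particle states for the ``hedgehog'' transfer matrix built from the
solution~\cite{k2} of the tetrahedron equation. In~\cite{I}, he found a
one-parameter family of plane waves, and showed that the symmetrized product of
two of them is an eigenstate if their parameters obey one constraint.
In~\cite{II}, he obtained the plane waves by applying a kagome transfer matrix
to the vacuum, and asked for an extension to other vectors.

The closest later results are in~\cite{IV,V} and the review~\cite{rev}. There,
products of waves with independent parameters are turned into eigenstates by a
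degenerate transfer matrix which annihilates the unwanted terms. The outcome is
either a collection of strings running to infinity, or one closed string
generated by two waves. As noted in~\cite{V}, the superposition of two
arbitrary one-particle states themselves had not been achieved, and we know of
no later solution. Sergeev's Bethe ans\"atze~\cite{S1,S2} concern the
$q$-oscillator model, which has additive conservation laws. In the present
model, the particle number is conserved only modulo~2.

Section~\ref{sec-alg} gives the superposition of any number of waves.
Section~\ref{sec-str} shows how it differs from a plain product, and
Section~\ref{sec-disc} says what remains open.

We begin with notation. The cubic lattice is formed by the planes
$y_a\in\Z+\frac12$, $a=1,2,3$. The planes of the $a$th family carry a parameter
$z_a=e^{2\varphi_a}$, with $z_a\ne\pm z_b$ for $a\neq b$. Put
\[
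t_{ab}=\tanh(\varphi_a-\varphi_b)=\frac{z_a-z_b}{z_a+z_b}\qquad(a<b),
\]
and fix the roots $\sqrt{t_{ab}}$. The cells of the lattice are labeled by
their centers $n\in\Z^3$. For $a<b$, let $x=(m;ab)$ be the link with midpoint
$m+\frac12(e_a+e_b)$. Two of the four cells around it are
\[
x^-=m,\qquad x^+=m+e_a+e_b .
\]
We call $\tau=y_1-y_2+y_3$ the \emph{time}, $\xi=y_3-y_1$ the \emph{abscissa},
and $j=y_1+y_2+y_3$ the \emph{level} of a point, or of a link with that
midpoint. The links at time $s\in\Z$ are the vertices of a kagome lattice
$\Lambda_s$, whose faces are sections of cells. We draw it with $\xi$ growing
to the right and $j$ growing upward.

A \emph{state} $\Phi$ on $\Lambda_s$ assigns an amplitude $\Phi(X)\in\C$ to
every finite set $X\subset\Lambda_s$ of occupied vertices. As in~\cite{I,II},
states are formal sums, with no condition at infinity. The vacuum $\Omega$ has
amplitude 1 on the empty set and 0 on all other sets.

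For each $n\in\Z^3$ with $\tau(n)=s$, there is a hedgehog with three incoming
and three outgoing links,
\begin{equation}\label{links}
(n;12),\ (n+e_2;13),\ (n;23)\ \longrightarrow\
(n+e_3;12),\ (n;13),\ (n+e_1;23).
\end{equation}
It acts by the matrix $S^{\rm T}(\varphi_1,\varphi_2,\varphi_3)$, where $S$ is
given by formulas (0.3)--(0.6) of~\cite{rev}. That is, the amplitudes with 0 or
2 particles on the three links are unchanged, and the others become
\begin{equation}\label{S}
\begin{pmatrix}\Phi'_{100}\\ \Phi'_{010}\\ \Phi'_{001}\\ \Phi'_{111}\end{pmatrix}
=\begin{pmatrix}0&\alpha&\gamma&-\beta\\ \alpha&0&\beta&-\gamma\\
-\gamma&\beta&0&\alpha\\ -\beta&\gamma&\alpha&0\end{pmatrix}
\begin{pmatrix}\Phi_{100}\\ \Phi_{010}\\ \Phi_{001}\\ \Phi_{111}\end{pmatrix},
\qquad
\begin{aligned}
\alpha&=\sqrt{t_{12}}/\sqrt{t_{13}},\\
\beta&=\sqrt{t_{23}}/\sqrt{t_{13}},\\
\gamma&=\sqrt{t_{12}}\sqrt{t_{23}}.
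\end{aligned}
\end{equation}
The transfer matrix $T$ is the tensor product of these hedgehogs. It maps
states on $\Lambda_s$ to states on $\Lambda_{s+1}$. An empty outgoing triple
comes only from an empty incoming triple, with weight 1, so every amplitude of
$T\Phi$ is a finite sum.

There are three natural ways to return from $\Lambda_1$ to
$\Lambda_0$~\cite{V}. They give the operators
\[
(U_a\Phi)(X)=(T\Phi)(X+g_a),\qquad g_1=e_1,\quad g_2=-e_2,\quad g_3=e_3,
\]
whose ratios generate the translations of $\Lambda_0$. By an \emph{eigenstate}
we mean a common eigenvector of $U_1,U_2,U_3$.

\section{Algebraization of multi-particle-state construction}
\label{sec-alg}

The idea is to replace the spectral parameter of~\cite{II} by a function on
cells which satisfies a \emph{linear} equation. Such functions can be added,
and this is how the waves are superposed. The results are stated in
Subsections~\ref{sub-states} and~\ref{sub-bound}, and proved in
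Subsection~\ref{sub-tech}.

\subsection{Description of the states and of their creation operators}
\label{sub-states}

Let $F\colon\Z^3\to\C$ satisfy the discrete Cauchy--Riemann equations
\begin{equation}\label{CR}
F(m+e_b)-F(m+e_a)=t_{ab}\bigl(F(m)-F(m+e_a+e_b)\bigr),\qquad a<b.
\end{equation}
Well-known solutions are the discrete exponentials (see~\cite{BMS})
\[
E_w(n)=\prod_{a=1}^3\mu_a(w)^{n_a},\qquad \mu_a(w)=\frac{w-z_a}{w+z_a}.
\]
Indeed, $\mu_b-\mu_a=t_{ab}(1-\mu_a\mu_b)$. Throughout, spectral parameters $w$
are complex numbers different from $0,\pm z_1,\pm z_2,\pm z_3$.

Take one auxiliary fermion for each level $j\in\Z$, with
$\{c_j,c_l^*\}=\delta_{jl}$, $\{c_j,c_l\}=\{c^*_j,c^*_l\}=0$ and Fock vacuum
$|\vac\rangle$. Put
\begin{equation}\label{R}
d_j=c^*_{j+1}-c^*_{j-1},\qquad
R(j;u,v)=c_j\,(d_j+u\,c_{j-1}+v\,c_{j+1}).
\end{equation}
For a polynomial $O$ in the fermions, define
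\begin{equation}\label{mean}
\langle O\rangle=\langle\vac|\,O\,e^Q|\vac\rangle,\qquad
e^Q=\prod_{l\in\Z}(1+c^*_lc^*_{l+1}).
\end{equation}
Only finitely many factors of $e^Q$ contribute. The functional~(\ref{mean}) is
invariant under a common shift of all levels.

To a link $x=(m;ab)$ we attach
\[
R_x=R\bigl(j(x);F(x^-),F(x^+)\bigr),\qquad \rho_x=i\sqrt{t_{ab}}.
\]
Number the elements of $X\subset\Lambda_s$ as $x_1,\dots,x_p$ in order of
nondecreasing abscissa, and set
\begin{equation}\label{Psi}
\Psi_s[F](X)=\rho_{x_1}\cdots\rho_{x_p}\,
\langle R_{x_p}\cdots R_{x_1}\rangle .
\end{equation}
We will see that operators with equal abscissas commute, so this is
unambiguous. Since $\langle\vac|e^{-Q}=\langle\vac|$ and
$e^{-Q}c_je^Q=c_j+d_j$, Wick's theorem applies. Thus the bracket
in~(\ref{Psi}) is the $2p\times2p$ Pfaffian of the contractions of its linear
factors, computed from
\begin{equation}\label{wick}
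\langle c_jc_l\rangle=\delta_{j,l+1}-\delta_{j,l-1},\qquad
\langle c_jc^*_l\rangle=\delta_{jl},\qquad
\langle c^*_jc_l\rangle=\langle c^*_jc^*_l\rangle=0 .
\end{equation}

Each amplitude~(\ref{Psi}) is a polynomial in the values of $F$. Writing
$[\theta_1\cdots\theta_k]$ for the coefficient of this monomial in commuting
variables $\theta_r$, we define
\begin{equation}\label{Psik}
\Psi(w_1,\dots,w_k)=[\theta_1\cdots\theta_k]\;
\Psi_0\bigl[\theta_1E_{w_1}+\dots+\theta_kE_{w_k}\bigr].
\end{equation}
This is symmetric in $w_1,\dots,w_k$, which may coincide. Let
\[
\psi_w(x)=\rho_x\bigl(E_w(x^-)-E_w(x^+)\bigr).
\]
By Subsection~\ref{sub-bound}, this is the plane wave produced in~\cite{II}
with $e^{2\varphi_0}=-w$. Call a set $X$ \emph{separated} if the levels of any
two of its elements differ by at least~3.

\begin{theorem}\label{th1}
\begin{itemize}
\item[(a)] For every solution $F$ of~(\ref{CR}), $T\Psi_s[F]=\Psi_{s+1}[F]$.
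\item[(b)] For all $k$ and all $w_1,\dots,w_k$,
\[
U_a\Psi(w_1,\dots,w_k)=\prod_{r=1}^kE_{w_r}(g_a)\cdot\Psi(w_1,\dots,w_k),
\qquad a=1,2,3.
\]
\item[(c)] For $k=0$ the state~(\ref{Psik}) is $\Omega$, and for $k=1$ it is
the one-particle state $\psi_{w_1}$. In general, it vanishes on sets with fewer
than $k$ elements, and on separated sets with more than $k$ elements. On a
separated set $\{x_1,\dots,x_k\}$ its amplitude is
\begin{equation}\label{perm}
\sum_{\sigma\in\mathfrak S_k}
\psi_{w_{\sigma(1)}}(x_1)\cdots\psi_{w_{\sigma(k)}}(x_k).
\end{equation}
\item[(d)] The states~(\ref{Psik}) belonging to different multisets
$\{w_1,\dots,w_k\}$, $k\ge0$, are linearly independent.
\end{itemize}
\end{theorem}

By (d), the span of these states is a copy of the symmetric algebra of the span
of the plane waves. On it, the rule
\[
B(w)\Psi(w_1,\dots,w_k)=\Psi(w,w_1,\dots,w_k)
\]
defines linear operators. They agree on the vacuum with the creation operators
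of~\cite{II}, and satisfy
\[
B(w)B(w')=B(w')B(w),\qquad U_aB(w)=E_w(g_a)\,B(w)U_a .
\]

The eigenvalues of single waves lie on a curve in $(\C^*)^3$. For
superpositions, no restriction survives.

\begin{corollary}
Every point of $(\C^*)^3$ is the joint eigenvalue of $U_1,U_2,U_3$ on
infinitely many linearly independent states $\Psi(w_1,\dots,w_6)$.
\end{corollary}

\subsection{Boundary conditions for a stack of kagome transfer matrices}
\label{sub-bound}

We now obtain the same states from the transfer matrices of~\cite{II}. In this
subsection, $k\geq1$ and $w_r+w_{r'}\ne0$ for all $r,r'$.

A \emph{cut} $\Gamma$ is a vertical line that misses the vertices of
$\Lambda_0$. It passes through one face $n^{(l)}$ of each level $l$, and
$n^{(l+1)}=n^{(l)}+e_{a_l}$. Between these two faces it crosses its $l$th
\emph{edge}, which lies on a line of the family $a_l$. Let $W$ be the set of
vertices between a cut $\Gamma$ and a cut $\Gamma'$ to the right of it.

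The kagome transfer matrix on $W$ has a two-dimensional space on every edge.
At a vertex $(m;ab)$ it has the matrix
$S^{\rm T}(\varphi_0,\varphi_a,\varphi_b)$, acting on the edge of family $a$,
the edge of family $b$ and the vertex itself. It takes states on the edges of
$\Gamma$ and on $W$ to states on the edges of $\Gamma'$ and on $W$. Like $T$,
it involves only finite sums. Let $K_r$ be this matrix with
$e^{2\varphi_0}=-w_r$, so that its parameters are
\[
t^{(r)}_{0a}=1/\mu_a(w_r).
\]
Each $K_r$ has its own copy of the edge spaces.

Introduce the following solutions of~(\ref{CR}):
\begin{equation}\label{Fr}
F^{(r)}=\sum_{q=1}^k\theta_q\,E_{w_q}
\prod_{q'=r+1}^k\frac{w_q-w_{q'}}{w_q+w_{q'}},\qquad r=0,\dots,k.
\end{equation}
Note that $F^{(0)}=0$ and $F^{(k)}=\sum_q\theta_qE_{w_q}$. To the $l$th edge of
$\Gamma$ in the $r$th copy, attach the operator-valued vector
\begin{equation}\label{edge}
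|0\rangle+i\sqrt{t^{(r)}_{0a_l}}\;
R\bigl(l+r;\,F^{(r-1)}(n^{(l)}),\,F^{(r)}(n^{(l+1)})\bigr)\,|1\rangle ,
\end{equation}
where $|0\rangle$ and $|1\rangle$ mean ``empty'' and ``occupied''. Let
$\bC_r(\Gamma)$ be the product of these vectors over all $l$, with smaller $l$
standing further to the right. The coefficient of each finite set of edges is a
finite product. The boundary vector is
\[
\Sigma_\Gamma=[\theta_1\cdots\theta_k]\;
\bigl\langle\bC_1(\Gamma)\cdots\bC_k(\Gamma)\bigr\rangle .
\]

\begin{theorem}\label{th2}
For any two cuts as above,
\begin{equation}\label{band}
K_k\cdots K_1\,(\Sigma_\Gamma\otimes\Omega_W)
=\Sigma_{\Gamma'}\otimes\Omega_W
+\Omega_{\Gamma'}\otimes\Psi(w_1,\dots,w_k)\big|_W+\Xi .
\end{equation}
Here $|_W$ keeps the amplitudes of subsets of $W$. Every term of $\Xi$ has
particles both on $\Gamma'$ and in $W$, and $\Xi=0$ if $k=1$.
\end{theorem}

So the vacuum covector at $\Gamma'$ extracts exactly
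$\Psi(w_1,\dots,w_k)|_W$. The cuts can be moved to infinity with no question of
convergence, because an amplitude stops changing once its particles lie in $W$.
The boundary vector reproduces itself: by~(\ref{Fr}), moving the cut by the
period $e_3-e_1$ gives its translate multiplied by
$\kappa=\prod_r\mu_3(w_r)/\mu_1(w_r)$.

For $k=1$, the vector $\Sigma_\Gamma$ has one particle, with amplitude
$-i\sqrt{t_{0a_l}}\,E_w(n^{(l+1)})$ on the $l$th edge. The ratio of the
amplitudes on two consecutive edges, of families $a$ and $b$, is
$\sqrt{t_{0a}}\sqrt{t_{0b}}$. This is condition~(3) of~\cite{II},
and~(\ref{band}) becomes relation~(2) of that paper. Thus its construction is
the case $k=1$ of Theorem~\ref{th2}.

\subsection{Calculations and proofs}
\label{sub-tech}

We use nothing about $S^{\rm T}$ beyond its explicit entries. For a link $x$,
write $\bR_x=|0\rangle+\rho_xR_x|1\rangle$. Then $\Psi_s[F]$ is the bracket of
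the ordered product of all $\bR_x$, $x\in\Lambda_s$.

\begin{lemma}\label{lem-comm}
The operators $R(j;u,v)$ and $R(l;u',v')$ commute if $l\ge j+3$, and also if
$l=j+2$ and $u'=v$.
\end{lemma}

\begin{proof}
In the first case they are even and involve different fermions. In the second
case, each linear factor of one operator anticommutes with each linear factor
of the other. The only pair that needs checking gives
$\{c^*_{j+1}+vc_{j+1},\,-c^*_{j+1}+u'c_{j+1}\}=u'-v=0$.
\end{proof}

Call the vertices of $\Lambda_s$ with a common abscissa a \emph{column}. At an
integer abscissa they have type 13, and their levels differ by multiples of~4.
At a half-integer abscissa, the types 12 and 23 alternate. Neighbors $x$ and
$x'=x+(\frac12,1,\frac12)$ then have levels differing by 2, and
$x^+=(x')^-$. So the operators in a column commute, as was claimed
after~(\ref{Psi}).

The next lemma is the main point. It says that the $\bR_x$ represent the
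tetrahedral Zamolodchikov algebra for \emph{any} solution $F$.

\begin{lemma}\label{lem-tza}
Let $F$ satisfy~(\ref{CR}) on the eight cells around a hedgehog. Mark the
outgoing links in~(\ref{links}) by primes. Then
\[
S^{\rm T}\,\bR_{23}\bR_{13}\bR_{12}=\bR'_{12}\bR'_{13}\bR'_{23}.
\]
\end{lemma}

\begin{proof}
Shift the levels so that $j(n)=0$. Write $F_0=F(n)$, $F_a=F(n+e_a)$,
$F_{ab}=F(n+e_a+e_b)$, and similarly $F_{123}$. Put
\begin{align*}
f&=d_1+F_0c_0, & P(u)&=c_1(f+uc_2),\\
f'&=d_2+F_{123}c_3, & P'(u)&=c_2(f'+uc_1).
\end{align*}
By~(\ref{links}) and~(\ref{R}),
\begin{align*}
R_{12}&=P(F_{12}), & R_{13}&=P'(F_2), & R_{23}&=P(F_{23}),\\
R'_{12}&=P'(F_3), & R'_{13}&=P(F_{13}), & R'_{23}&=P'(F_1).
\end{align*}
The linear factors obey
\begin{gather*}
\{f,c_1\}=\{f',c_2\}=0,\qquad\{f,c_2\}=1,\qquad\{f',c_1\}=-1,\\
f^2=-F_0,\qquad f'^2=F_{123}.
\end{gather*}
In particular $c_1fc_2c_1=0$ and $c_2f'c_1c_2=0$. Hence, for all $u,v$,
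\begin{gather*}
P(u)P(v)=P'(u)P'(v)=0,\\
P(u)P'(v)=c_1fc_2f',\qquad P'(v)P(u)=c_2f'c_1f .
\end{gather*}
None of these products depends on $u$ or $v$. Therefore
\[
R_{13}R_{12}=R'_{12}R'_{13},\qquad R_{23}R_{13}=R'_{13}R'_{23},\qquad
R_{23}R_{12}=R'_{12}R'_{23},
\]
which proves the lemma in the even sector.

For the triple products $V=R_{23}R_{13}R_{12}$ and
$V'=R'_{12}R'_{13}R'_{23}$, the same rules give
\begin{align*}
V&=c_1fc_2f'c_1(f+F_{12}c_2)=-c_1fc_2f=-c_1(f+F_0c_2)=-P(F_0),\\
V'&=c_2f'c_1fc_2(f'+F_1c_1)=c_2f'c_1f'=-c_2(f'+F_{123}c_1)=-P'(F_{123}).
\end{align*}
With $\omega=c_1c_2$ we have $P(u)-P(v)=(u-v)\omega$ and
$P'(u)-P'(v)=(v-u)\omega$. Equation~(\ref{CR}) at the links $(n;ab)$ and
$(n+e_2;13)$ therefore says that
\[
t_{ab}\bigl(P(F_{ab})+V\bigr)=(F_a-F_b)\,\omega,\qquad
t_{13}(V'+R_{13})=(F_{12}-F_{23})\,\omega .
\]
Also $R'_{12}-R_{13}=(F_2-F_3)\omega$ and $R'_{23}-R_{13}=(F_2-F_1)\omega$.
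Using $t_{12}+t_{23}-t_{13}=t_{12}t_{13}t_{23}$, we obtain
\begin{align*}
R'_{12}&=R_{13}+t_{23}R_{23}+t_{23}V,\\
R'_{13}&=(t_{12}R_{12}+t_{23}R_{23})/t_{13}+t_{12}t_{23}V,\\
R'_{23}&=R_{13}-t_{12}R_{12}-t_{12}V,\\
V'&=(R_{12}-R_{23})/t_{13}-R_{13}.
\end{align*}
The one-particle components of the two products in the lemma are
$i\sqrt{t_{ab}}\,R_{ab}$ and $i\sqrt{t_{ab}}\,R'_{ab}$. The three-particle
components are $V$ and $V'$ multiplied by
$-i\sqrt{t_{12}}\sqrt{t_{13}}\sqrt{t_{23}}$. With these factors, the four
relations are the four rows of~(\ref{S}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
(a) Let a hedgehog have abscissa $\xi=n_3-n_1$. Its incoming links of types
$12,13,23$ have abscissas $\xi-\frac12,\xi,\xi+\frac12$, and so do its outgoing
links of types $23,13,12$. Each hedgehog occupies two consecutive levels. Two
hedgehogs of $T$ with the same abscissa differ in level by a multiple of 4, so
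their operators commute. Operators within a column commute as well.

Hence the ordered product over $\Lambda_s$ equals the product of the blocks
$\bR_{23}\bR_{13}\bR_{12}$, taken in the order of the abscissas of the
hedgehogs. The ordered product over $\Lambda_{s+1}$ equals the product of the
blocks $\bR'_{12}\bR'_{13}\bR'_{23}$ in the same order. A given finite subset
of $\Lambda_{s+1}$ meets finitely many blocks, and the others contribute~1.
Apply Lemma~\ref{lem-tza} to these blocks and take the bracket.

(b) Since~(\ref{mean}) is invariant under shifts of level,
\[
\Psi_1[F](X+g_a)=\Psi_0[F(\cdot+g_a)](X).
\]
For $F=\sum_r\theta_rE_{w_r}$, the shift by $g_a$ replaces $\theta_r$ with
$E_{w_r}(g_a)\theta_r$. Now use (a) and~(\ref{Psik}).

(c) Split $R_x=h_{j(x)}+N_x$, where $h_j=c_jd_j$ and $N_x$ is linear in $F$. We
have $c_je^Q|\vac\rangle=d_je^Q|\vac\rangle$, $h_j=-d_jc_j$ and $d_j^2=0$. So
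\begin{equation}\label{ends}
h_je^Q|\vac\rangle=0,\qquad\langle\vac|h_j=0 .
\end{equation}
Thus the first and the last operator in a bracket contribute only through their
parts $N_x$. The terms of degree 0 in $F$ therefore have no particles, and
those of degree 1 have exactly one particle. By~(\ref{wick}),
$\langle R_x\rangle=F(x^-)-F(x^+)$. This settles $k=0$ and $k=1$. Moreover, the
degree of~(\ref{Psi}) is at most $|X|$, so~(\ref{Psik}) vanishes for $|X|<k$.

Next, let $X=X'\cup X''$, with all levels in $X'$ at most $l$ and all levels in
$X''$ at least $l+3$. The product of operators splits as $O'O''$. Here $O'$ is
even in the fermions of levels $\le l+1$, and $O''$ is even in those of levels
$\ge l+2$. The only factor of $e^Q$ that joins the two groups is
$1+c^*_{l+1}c^*_{l+2}$. Its second term leaves an odd number of fermions in
each group, and so contributes nothing. Therefore
$\langle O'O''\rangle=\langle O'\rangle\langle O''\rangle$. For a separated set
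this gives
\[
\Psi_0[F](X)=\prod_{x\in X}\rho_x\bigl(F(x^-)-F(x^+)\bigr),
\]
and the remaining assertions follow from~(\ref{Psik}).

(d) By (c), we may treat each $k\geq1$ separately and use only separated
$k$-element sets. Let $G=\{m\in\Z^3:\tau(m)=0\}$. For $m\in G$,
\[
\psi_w\bigl((m;12)\bigr)=
i\sqrt{t_{12}}\,\frac{2w(z_1+z_2)}{(w+z_1)(w+z_2)}\,E_w(m),
\]
which is a nonzero multiple of the character $E_w$ of $G$. This character
determines $w$. Indeed, its values $\mu_1\mu_2$ and $\mu_2\mu_3$ at $e_1+e_2$
and $e_2+e_3$ determine $w+z_1z_2/w$ and $w+z_2z_3/w$, and $z_1\ne z_3$.

So on the vertices $(m_1;12),\dots,(m_k;12)$, the expression~(\ref{perm}) is a
nonzero multiple of a sum of characters of $G^k$. Different multisets give
disjoint sets of characters. The tuples with $j(m_{r+1})\ge j(m_r)+3$ give
separated sets, and they form a semigroup that generates $G^k$. Distinct
characters remain distinct on this semigroup, and hence are linearly
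independent on it by Dedekind's lemma.
\end{proof}

\begin{proof}[Proof of the Corollary]
Consider the map sending $(w_1,w_2,w_3)$ to the three eigenvalues in (b). Up to
sign, its logarithmic Jacobian is the Cauchy determinant
$\det\bigl(2z_a/(w_r^2-z_a^2)\bigr)$, which does not vanish identically. The
image thus contains a nonempty Zariski open set $\mathcal O\subset(\C^*)^3$.
For any $\lambda\in(\C^*)^3$, the set $\mathcal O\cap\lambda\mathcal O^{-1}$ is
infinite. So $\lambda$ is a product of two elements of $\mathcal O$ in
infinitely many ways, and these give infinitely many multisets
$\{w_1,\dots,w_6\}$. Apply (b) and (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Fix $r$. Add a direction $0$, preceding $1,2,3$, with parameter $z_0=-w_r$.
Consider the function equal to $F^{(r-1)}$ on the layer $n_0=0$ and to
$F^{(r)}$ on the layer $n_0=1$. It satisfies~(\ref{CR}) also in the directions
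$(0,a)$. Indeed, each of its terms is proportional to the pair
$(\nu E_w,E_w)$ with $\nu=(w-w_r)/(w+w_r)$, and
\[
\nu\mu_a(w)-1=t^{(r)}_{0a}\bigl(\nu-\mu_a(w)\bigr),
\]
including at $w=w_r$. The vectors~(\ref{edge}) are the $\bR_x$ for the links of
type $(0a)$, with all levels raised by $r-1$.

Let $\bM^{(r)}$ be the ordered product of the $\bR_x$, $x\in W$, built from
$F^{(r)}$ and with all levels raised by $r$. We claim that
\begin{equation}\label{sweep}
K_r\,\bM^{(r-1)}\bC_r(\Gamma)=\bC_r(\Gamma')\,\bM^{(r)} .
\end{equation}
It suffices to prove this when $W$ is one column. Let $x=(m;ab)\in W$ have
level $l$. The faces of $\Gamma$ at levels $l-1,l,l+1$ are $m$, $m+e_a$,
$m+e_a+e_b$. In $\Gamma'$, the middle one is replaced with $m+e_b$. So $x$ uses
the edges $l-1$ and $l$, and different vertices of the column use different
edges.

By Lemma~\ref{lem-comm}, the factor of $x$ in $\bM^{(r-1)}$ commutes with the
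factors~(\ref{edge}) of all edges with numbers $\ge l+1$. For the edge $l+1$,
the common value required by that lemma is $F^{(r-1)}(x^+)$. So this factor can
be moved next to those of the edges $l$ and $l-1$. The three of them form the
incoming block of Lemma~\ref{lem-tza} for the directions $(0,a,b)$.

The matrix $S^{\rm T}(\varphi_0,\varphi_a,\varphi_b)$ turns this block into the
factors of the edges $l$ and $l-1$ of $\Gamma'$, followed by the factor of $x$
in $\bM^{(r)}$. The latter commutes with the factors of all edges with numbers
$\le l-2$, the common value now being $F^{(r)}(x^-)$. So it can be moved to the
right end. We do this for all vertices of the column; each amplitude involves
finitely many of them. This proves~(\ref{sweep}).

Applying~(\ref{sweep}) for $r=1,\dots,k$, we get
\[
K_k\cdots K_1\,\bM^{(0)}\bC_1(\Gamma)\cdots\bC_k(\Gamma)
=\bC_1(\Gamma')\cdots\bC_k(\Gamma')\,\bM^{(k)} .
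\]
Take the bracket and the coefficient of $\theta_1\cdots\theta_k$. Since
$F^{(0)}=0$, (\ref{ends}) allows us to replace $\bM^{(0)}$ with $\Omega_W$, and
we obtain the left-hand side of~(\ref{band}). On the right, the terms with $W$
empty give $\Sigma_{\Gamma'}$. The terms with $\Gamma'$ empty give
$\Psi(w_1,\dots,w_k)|_W$, because the shift of levels does not affect the
bracket. For $k=1$ there is exactly one particle, again by~(\ref{ends}), so
$\Xi=0$.
\end{proof}

\section{Strings as the dressing of particles}
\label{sec-str}

Let us see what happens on sets that are not separated, for $k=2$. Put
$D_x=F(x^-)-F(x^+)$, and let $j(x)\ge j(y)$. For either order of the two
operators, (\ref{wick}) gives
\[
\frac{\Psi_0[F](\{x,y\})}{\rho_x\rho_y}=
\begin{cases}
0,& j(x)=j(y),\\
-F(x^+)F(y^-),& j(x)=j(y)+1,\\
D_xD_y+F(x^-)F(y^+),& j(x)=j(y)+2,\\
D_xD_y,& j(x)\ge j(y)+3.
\end{cases}
\]
The two-particle component of $\Psi(w_1,w_2)$ is obtained by replacing each
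product $F(n)F(n')$ with $E_{w_1}(n)E_{w_2}(n')+E_{w_2}(n)E_{w_1}(n')$.

Now take a larger set. In its terms of degree 2, the leftmost vertex $y$ and
the rightmost vertex $x$ carry $N_y$ and $N_x$, by~(\ref{ends}). All other
vertices carry operators $h_j$. If $l=j(y)$, then
\begin{gather*}
N_ye^Q|\vac\rangle=
\bigl(D_y+d_l\,(F(y^+)d_{l+1}+F(y^-)d_{l-1})\bigr)e^Q|\vac\rangle,\\
[h_j,d_{j\pm1}]=\pm d_j,
\end{gather*}
and $h_j$ commutes with all other $d$'s. So $y$ creates two fermions $d$, each
intermediate particle moves one of them by one level, and $x$ absorbs both.
Their paths form a closed string.

For example, let $y$ be followed, from left to right, by $2p\ge2$ vertices with
levels $l+2,l+3,\dots,l+2,l+3$, and then by a vertex $x$ of level $l+1$. The
term of degree 2 in the bracket is
\[
(-1)^{p-1}F(y^+)\,\langle N_x\,d_ld_{l+3}\rangle=(-1)^{p-1}F(y^+)F(x^+).
\]
The corresponding amplitude of $\Psi(w_1,w_2)$ is rational in $w_1,w_2$, and is
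nonzero at $w_1=w_2$. Hence, for generic parameters, $\Psi(w_1,w_2)$ has
components with arbitrarily many particles. This makes concrete the distinction
between ``particles'' and ``excitations'' that was anticipated in~\cite{II}.

\section{Discussion}
\label{sec-disc}

Formula~(\ref{perm}) confirms the guess made in~\cite{I} that the waves scatter
trivially, in the following sense. For any number of waves, and with no
constraint between their parameters, the symmetrized product is exact as long
as the levels are separated. The regularization hoped for in~\cite{II} takes
the form of a single boundary vector for the whole stack of kagome transfer
matrices.

Several ingredients are borrowed. Making vectors out of a lattice of
$R$-operators of a tetrahedral Zamolodchikov algebra is Korepanov's
idea~\cite{III}, and closed strings with two wave-like endpoints appear
in~\cite{V}. Free-fermion representations of this algebra, of six- and
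eight-vertex type, are known~\cite{k2,BMOS}. The operators $ih_j$ are a
free-fermion form of the Temperley--Lieb generators with zero loop weight,
cf.~\cite{PV}. For equations~(\ref{CR}) and their extension by one more
direction, see~\cite{BMS}. The new ingredient is Lemma~\ref{lem-tza}, a
representation that is affine in an arbitrary solution of~(\ref{CR}).

Like those of~\cite{I,II}, our states are formal eigenstates on the infinite
lattice. We do not claim that they are normalizable or complete, or that the
dressing of Section~\ref{sec-str} is the only possible one. Nor do we claim
anything about the product of $k$ operators of~\cite{II} with $k$ independent
one-particle boundary vectors.

It would be interesting to have a similar construction for the solutions of
Hietarinta~\cite{h} and of Sergeev, Mangazeev and Stroganov~\cite{mss}. In the
general case of the latter, the empty configuration is no longer invariant
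(see~\cite{BMOS}), so a replacement for the vacuum must be found first.

\end{document}
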